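\documentclass[12pt]{article}

\usepackage{amsfonts, amsmath, amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\E{\mathbf{E}}
\def\W{\mathcal{W}}
\def\op{\mathrm{op}}
\def\sigmamin{\sigma_{\min}}
\newcommand{\ip}[2]{\langle #1, #2 \rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}

\title{Monotone convergence at the optimal rate in the
  high-dimensional $\W_2$ central limit theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  Let $S_n$ be the normalized sum of $n$ i.i.d.\ centered random
  vectors in $\R^d$ of norm at most $\beta$, let $\sigmamin^2$ be the
  least eigenvalue of their covariance, and let $Z$ be the limiting
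  Gaussian. We prove that, once $n$ exceeds $\beta^2/\sigmamin^2$ by
  a polylogarithmic factor,
  \[ \W_2(S_n, Z) \le \Big(1 - \frac{1 - o(1)}{2n}\Big) \W_2(S_{n-1}, Z). \]
  The error term depends only on $n$ and $\beta/\sigmamin$, and the
  constant $\frac12$ is optimal. For $n$ in this range, and in every
  dimension, this answers a monotonicity question of Schachermayer,
  Schmock, Teichmann and Villani. We also obtain a convergence rate
  proportional to the distance of a single summand from the Gaussian.
\end{abstract}

\section{Introduction}

Let $X_1, X_2, \ldots$ be i.i.d.\ random vectors in $\R^d$ with mean
zero and invertible covariance $\Sigma$. Put $S_n = \frac{1}{\sqrt n}
\sum_{k \le n} X_k$, let $Z$ be a centered Gaussian with covariance
$\Sigma$, and write
\[ W(n) = \W_2(S_n, Z) = \inf \big( \E \|S_n - Z\|^2 \big)^{1/2}, \]
where the infimum is over all couplings. For $\|X_1\| \le \beta$, Zhai
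\cite{Z18} proved that $W(n) \le 5 \beta \sqrt{d} (1 + \log n) /
\sqrt n$, sharpening a bound of Valiant and Valiant \cite{VV10}. The
logarithm was reduced by Eldan, Mikulincer and Zhai \cite{EMZ20}. It
was removed by Bonis \cite{B20} for $\Sigma = I$ and by Fang, Su, Wang
and Wang \cite{FSWW26} in general. The worst-case order of $W(n)$ is
therefore known.

These bounds do not say how $W(n)$ evolves for a given distribution,
or even whether one more summand helps. Tanaka's inequality \cite{T73}
gives $W(kn) \le W(n)$ for integers $k$. Villani \cite[Problem
  7.20]{V03} asked whether the distance between the normalized sums of
any two distributions decreases at every step. Schachermayer, Schmock
and Teichmann \cite{SST09} found a counterexample. They then posed the
following problem, which Villani had also suggested to them: \emph{is
  $W(n)$ decreasing?} For relative entropy, the corresponding
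statement is the theorem of Artstein, Ball, Barthe and Naor
\cite{ABBN04}.

We show that the answer is yes from an explicit point on, and that the
decrease has the best possible speed. Throughout, $c$ and $C$ are
positive universal constants, and $\sigmamin^2$ is the least
eigenvalue of $\Sigma$.

\begin{theorem} \label{thm:main}
  Suppose that $\|X_1\| \le \beta$ almost surely, and set
  \[ b = \frac{\beta}{\sigmamin}, \qquad
     \eta_n = \Big( \frac{b^2 \log^6 n}{n} \Big)^{1/3}. \]
  If $n \ge 2$ and $\eta_n \le c$, then
  \[ \sqrt{n}\, W(n) \le \Big( 1 + \frac{C \eta_n}{n} \Big) \sqrt{n-1}\, W(n-1). \]
\end{theorem}

No smoothness, non-lattice or spectral gap assumption is made. The
errors $\eta_n/n$ are summable, so the theorem can be iterated.

\begin{corollary} \label{cor:monotone}
  Suppose that $\|X_1\| \le \beta$, and let $n_0 = \lceil C b^2
  \log^6(2b) \rceil$. Then $W(n)$ is strictly decreasing for $n \ge
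  n_0$, and
  \[ W(m) \le (1 + C\eta_n) \sqrt{\frac{n}{m}}\; W(n)
     \qquad \text{for all } m \ge n \ge n_0. \]
\end{corollary}

For isotropic vectors of norm $O(\sqrt d)$, the threshold is $n_0 =
O(d \log^6 (2d))$. This is far below the order $d^2$ at which the
worst-case bound on $W(n)$ becomes small. Up to the logarithms, the
condition $n \ge n_0$ is the hypothesis $n \ge 5\beta^2/\sigmamin^2$
of the key lemma in \cite{Z18}.

The proof also gives a lower bound for each distribution. Choose
coordinates in which $\Sigma = \mathrm{diag}(\sigma_1^2, \ldots,
\sigma_d^2)$. Let $G$ be a standard Gaussian vector, let $H_l(x) = \E
(x + iG)^{\otimes l}$ be the $l$-th Hermite tensor, and define
\begin{equation} \label{eq:J}
  J_n = \sum_{l \ge 3} \frac{1}{l!\, n^{l-2}} \sum_{k_1, \ldots, k_l}
  \frac{\big(\E H_l(\Sigma^{-1/2} X_1)\big)_{k_1 \ldots k_l}^2}
       {\sigma_{k_1}^{-2} + \cdots + \sigma_{k_l}^{-2}}.
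\end{equation}

\begin{theorem} \label{thm:lower}
  Under the hypotheses of Theorem \ref{thm:main}, $W(n)^2 \ge (1 - C
  \eta_n) J_n$.
\end{theorem}

For $\Sigma = I$, the first term of $J_n$ is $\|\E X_1^{\otimes
  3}\|^2/(18n)$, in the Hilbert--Schmidt norm. By truncation we can
also treat unbounded summands.

\begin{corollary} \label{cor:unbounded}
  Let $l \ge 3$ be the first order at which $\E X_1^{\otimes l} \ne \E
  Z^{\otimes l}$, and suppose that $\E \|X_1\|^p < \infty$ for some $p
  > 2l + 2$. Then, as $n \to \infty$,
  \[ W(n) \le \Big( 1 - \frac{1 - o(1)}{2n} \Big) W(n-1). \]
  In particular, $W(n)$ is eventually strictly decreasing for every
  non-Gaussian distribution with finite moments of all orders.
\end{corollary}

\begin{remark}
  The exponent $\frac12$ in Corollary \ref{cor:monotone} is optimal,
  since by Theorem \ref{thm:lower}, $\sqrt n\, W(n)$ stays away from
  zero whenever $\E X_1^{\otimes 3} \ne 0$. The threshold for this
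  rate is optimal up to logarithms. Indeed, let $X_1$ be uniform on
  the $2d$ signed coordinate vectors of length $\sqrt d$, so that $b^2
  = d$. In any coupling, $\E \ip{S_n}{Z} \le \sqrt{nd}\, \E
  \|Z\|_\infty \le \sqrt{2nd \log (2d)}$. Hence $d \le W(n)^2 \le 2d$
  for all $n \le d/(8 \log (2d))$.
\end{remark}

\begin{remark}
  We do not settle the problem of \cite{SST09} in full. That problem
  concerns all $n \ge 1$ and assumes only a finite variance. Our
  argument does not decide whether $W(n)$ decreases for $n < n_0$, or
  for heavy-tailed summands.
\end{remark}

\subsection{Comparison with earlier bounds}

Corollary \ref{cor:monotone} turns a bound at one value of $n$ into a
bound at all later values. Starting from a single summand gives the
following.

\begin{corollary} \label{cor:relative}
  If $\|X_1\| \le \beta$, then for every $n \ge 1$,
  \[ \W_2(S_n, Z) \le \frac{C\, b \log^3(2b)}{\sqrt n}\; \W_2(X_1, Z). \]
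\end{corollary}

Take $\Sigma = I$, so that $b = \beta$ and $\W_2(X_1, Z) \le
\sqrt{2d}$. In the worst case, Corollary \ref{cor:relative} is within
a factor $C\log^3(2\beta)$ of the optimal bound $4\beta\sqrt{d/n}$ of
\cite{FSWW26}. It is stronger when the summands are already somewhat
close to Gaussian. For example, suppose that $\beta = O(\sqrt d)$ and
$\W_2(X_1, Z) = O(1)$, as for a fine discretization of the sphere of
radius $\sqrt d$. Then $W(n) \to 0$ as soon as $n \gg d \log^6 d$,
whereas the fourth moment bounds of \cite{B20, FSWW26} require $n \gg
d^2$.

The closest analogue of Corollary \ref{cor:monotone} is due to
Courtade, Fathi and Pananjady \cite{CFP19}. They proved that $\sqrt n$
times the Stein discrepancy of $S_n$ is nonincreasing. That
discrepancy bounds $W(n)$ only from above, and it is infinite for
discrete summands. Johnson and Samworth \cite{JS05} studied
strengthenings of Tanaka's inequality on the line. Rio \cite{R11}
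found the limit of $\sqrt n\, W(n)$ on the line, and Bonis \cite{B24}
gave multivariate estimates whose leading term involves third moments.
Such first-order results do not compare consecutive terms, because
that requires relative precision $1/n$.

\subsection{Idea of the proof} \label{subsec:idea}

We first fix notation, which is used until the appendix. Rescale so
that $\sigmamin = 1$. Let $\kappa$ be the largest eigenvalue of
$\Sigma$, and put
\[ D = \Sigma^{-1}, \quad \|x\|_\Sigma = \|\Sigma^{1/2} x\|, \quad
   Y_k = \Sigma^{-1/2} X_k, \quad T_n = \Sigma^{-1/2} S_n. \]
Then $\|x\| \le \|x\|_\Sigma$ and $\|Y_k\|_\Sigma \le \beta$. Also $d,
\kappa \le \tr \Sigma \le \beta^2$, and $W(n)^2$ is the minimum of $\E
\|T_n - G\|_\Sigma^2$ over couplings. Fix $n$ as in Theorem
\ref{thm:main}, and write
\[ \epsilon = \frac{\beta}{\sqrt n}, \quad \lambda = \log n, \quad
   \eta = \eta_n = (\epsilon \lambda^3)^{2/3}, \quad J = J_n, \quad
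   \rho = \sqrt{1 - \tfrac1n}, \quad \xi = \frac{Y_n}{\sqrt n}. \]
The constant $c$ is chosen last. Since $\beta \ge 1$, a small $c$
forces $n$ to be large, and we use this to absorb constants. The
symbol $\|\cdot\|$ is the Euclidean or Hilbert--Schmidt norm, and
$\|\cdot\|_p$ is the $L^p$ norm. For a function on $\R^d$, the latter
refers to the standard Gaussian measure $\gamma$.

As in \cite{Z18}, we add one summand at a time. Couple $T_{n-1}$
optimally with $G$, and compare $T_n = \rho T_{n-1} + \xi$ with $\rho
G + \xi$. The error shrinks by exactly the desired factor $\rho$, but
$\rho G + \xi$ is not Gaussian. Heuristically, its distance from
$\gamma$ is $\sqrt J/n$, which can be as large as $W(n)/n$. Repairing
it by the triangle inequality would then cost twice what was gained.

Instead, we let the Gaussian side move by $\xi + \tilde M \xi$, where
$\tilde M$ is a small matrix correlated with $G$. The extra term has
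conditional mean zero, so it adds to the squared cost without a cross
term. It also changes the law at first order, and we choose it to
\emph{reverse the sign} of the defect. In the dual formulation of
$\W_2$, the reversed defect pays for the extra cost.

In Section \ref{sec:potential} we define a polynomial $u$ with
$\|D^{1/2} \nabla u\|_2^2 \le J$. The field $D \nabla u$ plays the
role of the smooth part of the optimal displacement. The two lemmas
below make the argument precise.

\begin{lemma} \label{lem:test}
  For an optimal coupling of $T_n$ and $G$,
  \[ \big| \E \ip{\nabla u(G)}{T_n - G} - J \big| \le C \eta \big( J + W(n)^2 \big). \]
\end{lemma}

\begin{lemma} \label{lem:increment}
  There is a random matrix $\tilde M$, with $(G, \tilde M)$
  independent of $\xi$, such that
  \begin{equation} \label{eq:cost}
    \E \|\tilde M \xi\|_\Sigma^2 \le (2 + C\eta) \frac{J}{n}
  \end{equation}
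  and $G^+ = \rho G + \xi + \tilde M \xi$ has the following
  property. For every locally Lipschitz $\varphi : \R^d \to \R$ whose
  gradient grows at most linearly,
  \begin{equation} \label{eq:defect}
    \Big| \E \varphi(G^+) - \E \varphi(G) + \frac1n \E \ip{D \nabla u(G)}{\nabla \varphi(G)} \Big|
    \le \frac{C \eta}{n} \sqrt{J}\; \|D^{1/2} \nabla \varphi\|_2.
  \end{equation}
\end{lemma}

All the errors are relative to $J$ or $W(n)^2$. This matters because
both can be extremely small when $X_1$ matches many Gaussian moments.

Several ingredients are borrowed. Polynomial corrections of Gaussians
go back to the Cornish--Fisher expansion, and were used for
Wasserstein couplings by Davie \cite{D14} and Flint \cite{F16}. The
quantity $J$ is a squared negative Sobolev norm, the usual
linearization of $\W_2^2$ \cite{OV00}. Hermite expansions are central
in \cite{B20}, and Bessel's inequality is used to remove dimension
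factors in \cite{FSWW26}.

\subsection{Organization of the paper}

Section \ref{sec:main-proof} derives the two theorems and Corollaries
\ref{cor:monotone} and \ref{cor:relative} from the lemmas above.
Section \ref{sec:potential} constructs $u$, estimates its Hessian and
proves Lemma \ref{lem:test}. Section \ref{sec:lemma-proof} proves
Lemma \ref{lem:increment}. The appendix contains the truncation
argument and an elementary lower bound on $J$.

\section{Proof of Theorems \ref{thm:main} and \ref{thm:lower}} \label{sec:main-proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
  By Cauchy--Schwarz, $\E \ip{\nabla u(G)}{T_n - G} \le \sqrt J\,
  W(n)$ for an optimal coupling. If $W(n)^2 \ge J$, there is nothing
  to prove. Otherwise, Lemma \ref{lem:test} gives $\sqrt J\, W(n) \ge
  (1 - C\eta) J$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
  By Brenier's theorem \cite{B91}, there is a convex function $\psi$
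  such that $T = D \nabla \psi(G)$ has the law of $T_n$ and $\E \|T -
  G\|_\Sigma^2 = W(n)^2$. Since $T_n$ is bounded, $\psi$ is
  Lipschitz. Let $\psi^*$ be its Legendre transform, and set
  \[ \varphi(g) = \psi(g) - \tfrac12 \|g\|_\Sigma^2, \qquad
     \chi(x) = \tfrac12 \|x\|_\Sigma^2 - \psi^*(\Sigma x). \]
  Young's inequality says that $\chi(x) - \varphi(g) \le \frac12 \|x -
  g\|_\Sigma^2$, with equality almost surely at $(x, g) = (T,
  G)$. Hence, for any coupling of $T_n$ with $G^+$,
  \begin{equation} \label{eq:dual}
    W(n)^2 = 2\E \chi(T_n) - 2\E \varphi(G)
    \le \E \|T_n - G^+\|_\Sigma^2 + 2 \big( \E \varphi(G^+) - \E \varphi(G) \big).
  \end{equation}

  Realize $T_{n-1}$ as a function of $G$ that is optimally coupled to
  $G$. Then $\rho T_{n-1} + \xi$ has the law of $T_n$, and it differs
  from $G^+$ by $\rho(T_{n-1} - G) - \tilde M \xi$. The vector $\xi$
  is centered and independent of $(G, \tilde M)$. So for this
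  coupling, \eqref{eq:cost} gives
  \[ \E \|T_n - G^+\|_\Sigma^2 \le \rho^2 W(n-1)^2 + (2 + C\eta) \frac{J}{n}. \]

  Next, $\nabla \varphi(G) = \Sigma (T - G)$, so $\|D^{1/2} \nabla
  \varphi\|_2 = W(n)$. By \eqref{eq:defect} and Lemma \ref{lem:test},
  \begin{align*}
    \E \varphi(G^+) - \E \varphi(G)
    &\le -\frac1n \E \ip{\nabla u(G)}{T - G} + \frac{C\eta}{n} \sqrt J\, W(n) \\
    &\le -\frac{J}{n} + \frac{C\eta}{n} \big( J + W(n)^2 \big).
  \end{align*}
  When we substitute both bounds into \eqref{eq:dual}, the terms
  $2J/n$ cancel. As $J \le 2W(n)^2$ by Theorem \ref{thm:lower}, we are
  left with
  \[ W(n)^2 \le \frac{n-1}{n} W(n-1)^2 + \frac{C\eta}{n} W(n)^2. \]
  Rearranging proves the theorem.
\end{proof}

\begin{proof}[Proof of Corollaries \ref{cor:monotone} and \ref{cor:relative}]
  If the constant in $n_0$ is large enough, then for all $n \ge n_0$
  Theorem \ref{thm:main} applies and gives $W(n) \le (1 -
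  \frac{1}{3n}) W(n-1)$. Moreover $W(n) > 0$, since $S_n$ is
  bounded. The bound for $m \ge n$ follows by iteration, because
  \[ \sum_{k > n} \frac{\eta_k}{k} = b^{2/3} \sum_{k > n} \frac{\log^2 k}{k^{4/3}} \le C \eta_n. \]
  Summing independent copies of an optimal coupling of $X_1$ and $Z$
  shows that $W(n) \le W(1)$ for all $n$. This proves Corollary
  \ref{cor:relative} for $n \le n_0$. For $n > n_0$, use $W(n) \le C
  \sqrt{n_0/n}\, W(n_0) \le C \sqrt{n_0/n}\, W(1)$.
\end{proof}

\section{A polynomial transport potential} \label{sec:potential}

We recall some standard Gaussian calculus (see \cite{J97}). Let
$e_t(x) = \exp(\ip{t}{x} - \|t\|^2/2)$. A scalar, vector or matrix
valued function $f \in L^2(\gamma)$ is determined by its transform
$\hat f(t) = \E f(G) e_t(G)$. For polynomials, the transform commutes
with differentiation, and $f(x) = \E \hat f(x + iG)$. On complex
vectors, $\ip{\cdot}{\cdot}$ is bilinear and norms are Hermitian.

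We say that $f$ has \emph{pure degree} $l$ if $\hat f$ is a
homogeneous polynomial of degree $l$. In the scalar case this means
that $f = \ip{A}{H_l}$ and $\hat f(t) = \ip{A}{t^{\otimes l}}$ for a
symmetric tensor $A$. Then $\|f\|_2^2 = l! \|A\|^2$ and $\|\nabla
f\|_2^2 = l \|f\|_2^2$. Different pure degrees are orthogonal.

Suppose that $f$ and $g$ have pure degrees $j$ and $m$, and let $G_1,
G_2$ be independent standard Gaussians. Write $f \diamond g$ for the
polynomial with transform $\hat f \hat g$. Comparing transforms shows
that $(f \diamond g)(G) = 2^{(j+m)/2} \E[f(G_1) g(G_2) \mid G]$ for $G
= (G_1 + G_2)/\sqrt2$. Therefore
\begin{equation} \label{eq:wick}
  \|f \diamond g\|_2 \le 2^{(j+m)/2} \|f(G_1) g(G_2)\|_2.
\end{equation}

Now let $\zeta = (Y_1 + iG')/\sqrt n$, where $G'$ is an independent
standard Gaussian, and put $\zeta_s = e^{-sD} \zeta$. Define the real
symmetric tensors
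\[ A_l = n \E \zeta^{\otimes l} = n^{1 - l/2} \E H_l(Y_1), \qquad
   B_l = \int_0^\infty n \E \zeta_s^{\otimes l} \, ds. \]
Note that $A_1 = A_2 = 0$. The entries of $B_l$ are those of $A_l$
divided by $\sigma_{k_1}^{-2} + \cdots + \sigma_{k_l}^{-2}$. For $l
\ge 3$, set
\[ h_l = \frac{\ip{A_l}{H_l}}{l!}, \qquad u_l = \frac{\ip{B_l}{H_l}}{l!}, \qquad
   \omega_l = \|h_l\|_2, \qquad I_l = \frac{\ip{A_l}{B_l}}{l!}. \]
By \eqref{eq:J}, $J = \sum_l I_l$. We have $\ip{t}{D \nabla \hat
  u_l(t)} = \hat h_l(t)$, which is equivalent to $h_l(x) = \ip{x}{D
  \nabla u_l(x)} - \mathrm{div} (D \nabla u_l)(x)$. So Gaussian
integration by parts gives
\begin{equation} \label{eq:ibp}
  \E h_l(G) \varphi(G) = \E \ip{D \nabla u_l(G)}{\nabla \varphi(G)}
\end{equation}
for $\varphi$ as in Lemma \ref{lem:increment}. From this and the
formula for $B_l$,
\begin{equation} \label{eq:norms}
  \|D^{1/2} \nabla u_l\|_2^2 = I_l, \qquad
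  \|D^{1/2} \nabla^2 u_l\|_2^2 = (l-1) I_l, \qquad
  \frac{\omega_l^2}{l} \le I_l \le \frac{\kappa \omega_l^2}{l}.
\end{equation}

Let $a(s) = \|D^{1/2} e^{-sD}\|_\op$, so that $\|\zeta_s\| \le a(s)
\|\zeta\|_\Sigma$. The spectrum of $D$ lies in $[1/\kappa, 1]$, so
$a(s)^2 \le \min(1, 1/s) e^{-s/\kappa}$. In particular,
\begin{equation} \label{eq:a}
  a \le 1, \qquad \int_0^\infty a(s)^2 \, ds \le C\lambda, \qquad
  \int_0^\infty a(s)^4 \, ds \le 2.
\end{equation}

For a tensor $A$, let $Ay$ denote its contraction with the vector $y$
in the last index, and let $\|A\|_\op = \sup_{\|y\| = 1} \|Ay\|$.

\begin{lemma} \label{lem:moments}
  Let $\epsilon_m = C(\beta + \sqrt{\kappa m})/\sqrt n$. For every
  real tensor $A$ and every $m \ge 1$,
  \begin{equation} \label{eq:moments}
    n \E \|A\zeta\|^2 \|\zeta\|_\Sigma^m \le 3 \|A\|^2 \epsilon_m^m.
  \end{equation}
  Moreover, for all $l \ge 3$,
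  \begin{equation} \label{eq:decay}
    \|A_l\|_\op \le \sqrt{l!}\, (C\epsilon)^{l-2}, \qquad
    \omega_l \le \sqrt d\, (C\epsilon)^{l-2}, \qquad
    \sqrt{I_l} \le n (C\epsilon)^{l-2}.
  \end{equation}
\end{lemma}

\begin{proof}
  Summing over rows, it is enough to prove \eqref{eq:moments} when $A$
  is a unit vector $y$. We have
  \[ n |\ip{y}{\zeta}|^2 = \ip{y}{Y_1}^2 + \ip{y}{G'}^2, \qquad
     \sqrt n \|\zeta\|_\Sigma \le \beta + \|G'\|_\Sigma. \]
  By Gaussian concentration, the $L^{2m}$ norm of $\|G'\|_\Sigma$ is
  at most $\beta + C\sqrt{\kappa m}$. Use independence for the term
  $\ip{y}{Y_1}^2$ and Cauchy--Schwarz for the term
  $\ip{y}{G'}^2$. This gives \eqref{eq:moments}, since $1 + \sqrt3 \le
  3$.

  For a unit vector $y$ and a unit tensor $B$ of order $l - 1$, it
  follows that
  \[ |\ip{A_l y}{B}| \le n \E |\ip{y}{\zeta}| \, \|B\zeta\| \, \|\zeta\|^{l-2}
     \le 3 \epsilon_{l-2}^{l-2}. \]
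  Since $\epsilon_m \le C \epsilon \sqrt m$ and $m^m \le e^m m!$, the
  first bound in \eqref{eq:decay} follows. The other two come from
  $\|A_l\| \le \sqrt d \|A_l\|_\op$, \eqref{eq:norms} and $\kappa d
  \le n^2$.
\end{proof}

A bounded vector cannot match too many Gaussian moments. The following
quantitative form of this fact is proved in Appendix
\ref{subsec:J-proof}.

\begin{lemma} \label{lem:J}
  We have $J \ge n^{-C\beta^2/\kappa}$.
\end{lemma}

We can now define
\[ \tau \ge 1 \ \text{ by } \ \min(J, 1) = n^{1 - \tau}, \qquad
   L = \lceil 3 \tau \lambda \rceil, \qquad u = \sum_{l=3}^L u_l. \]
Note that $n^{-\tau} \le J/n$ and $\|D^{1/2} \nabla u\|_2^2 \le
J$. Lemma \ref{lem:J} gives $\kappa L \le C \beta^2 \lambda$, and
therefore
\begin{equation} \label{eq:L}
  L/n \le \eta, \qquad \epsilon_m \le C \epsilon \lambda \quad \text{for } m \le 50 L \lambda.
\end{equation}
The constant in \eqref{eq:decay} satisfies $C\epsilon \le 1/e$, so
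\begin{equation} \label{eq:tail}
  \sum_{l > L} I_l \le C n^2 e^{-2L} \le C n^{2 - 6\tau} \le J/n^2.
\end{equation}

The next lemma says that the Hessian of $u$ is small in operator
norm. The factor $e^{-\tau/2}$ will compensate for the large degree
$L$ when $J$ is very small.

\begin{lemma} \label{lem:hessian}
  Let $U = (1 - \alpha) G + \alpha T_n$, for any $\alpha \in [0,1]$
  and any coupling of $G$ and $T_n$. Let $p = \lceil 40 \lambda
  \rceil$. Then, for $3 \le l \le L$,
  \begin{equation} \label{eq:hessian}
    \big\| \, \|D^{1/2} \nabla^2 u_l(U)\|_\op \big\|_p
    \le e^{-\tau/2} \lambda \, (C \epsilon \lambda^{3/2})^{l-2}.
  \end{equation}
  Consequently, if
  \[ N(x) = 2 \sum_{l=3}^L \|D^{1/2} \nabla^2 u_l(x)\|_\op, \qquad
     \delta = C \epsilon \lambda^{5/2} e^{-\tau/4} \]
  for a suitable $C$, then $\delta \le \eta$ and
  \begin{equation} \label{eq:exceptional}
    \E \, N(U)^2 \mathbf{1}_{\{N(U) > \delta\}} \le n^{-10\tau}.
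  \end{equation}
\end{lemma}

\begin{proof}
  Put $j = l - 2$. Let $G''$ be a standard Gaussian, and take $\zeta$,
  $G''$ and $U$ independent. Inverting the transform gives
  \[ \nabla^2 u_l(x) = \frac{1}{j!} \int_0^\infty
     n \E \big[ \zeta_s \zeta_s^{\mathsf T} \ip{\zeta_s}{x + iG''}^j \big] \, ds. \]
  For real unit vectors $y$ and $z$, the weight $\pi = n
  |\ip{y}{D^{1/2} \zeta_s} \ip{z}{\zeta_s}|$ satisfies $\E \pi \le 2
  a(s)$ and $\pi \le a(s) n \|\zeta\|^2$. H\"older's inequality with
  this weight yields
  \[ \|D^{1/2} \nabla^2 u_l(x)\|_\op \le \frac{2}{j!} \int_0^\infty a(s)
     \Big( n \E \|\zeta\|^2 |\ip{\zeta_s}{x + iG''}|^{jp} \Big)^{1/p} ds. \]
  For a real unit vector $z$, the variable $\ip{z}{T_n}$ has variance
  one and is a sum of independent centered terms bounded by
  $\epsilon$. So Bernstein's inequality gives
  \[ \|\ip{z}{U + iG''}\|_m \le C \|z\| (\sqrt m + \epsilon m) \]
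  for all $m \ge 1$ and all complex $z$. We apply this conditionally
  on $\zeta$, with $m = jp$, in which case $\sqrt m + \epsilon m \le C
  j \sqrt\lambda$. By Minkowski's inequality, \eqref{eq:a},
  \eqref{eq:moments} and \eqref{eq:L}, the left side of
  \eqref{eq:hessian} is at most
  \begin{equation} \label{eq:first}
    \frac{2}{j!} (C j \sqrt\lambda)^j (3d)^{1/p} \epsilon_{jp}^j \int_0^\infty a(s)^{1+j} \, ds
    \le \lambda (C \epsilon \lambda^{3/2})^j.
  \end{equation}
  This proves \eqref{eq:hessian} if $J \ge 1$, since then $\tau = 1$.

  If $J < 1$, we need a second, cruder bound. Let $D^{1/2}$ act on one
  index of $B_l$. By \eqref{eq:norms}, $\|D^{1/2} B_l\|^2 = (j+1)!
  I_l$, and so
  \[ \|D^{1/2} \nabla^2 u_l(x)\|_\op \le \frac{\|D^{1/2} B_l\|}{j!} \|H_j(x)\|
     \le \sqrt{2J}\; \E \|x + iG''\|^j. \]
  Since $\|T_n\| \le n$ and $jp \le Cn$, we have $\|U + iG''\|_{jp}
  \le n^2$. Thus the left side of \eqref{eq:hessian} is also at most
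  $\sqrt2\, n^{(1-\tau)/2 + 2j}$. Take the geometric mean of this
  bound, with weight $1/\lambda$, and \eqref{eq:first}, with weight $1
  - 1/\lambda$. As $n^{1/\lambda} = e$ and $\epsilon^{-1/\lambda} \le
  \sqrt e$, the result is \eqref{eq:hessian}.

  Summing over $l$ gives $\|N(U)\|_p \le e^{-\tau/4} \delta$, and
  $\delta \le C \eta^{3/2} \le \eta$. So the left side of
  \eqref{eq:exceptional} is at most $\delta^{2-p} \|N(U)\|_p^p \le
  e^{-\tau p/4} \le n^{-10\tau}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:test}]
  We first show that
  \begin{equation} \label{eq:mean}
    |\E u(T_n) - J| \le \eta J.
  \end{equation}
  Let $h = \sum_{l \ge 3} h_l$, which converges in $L^2(\gamma)$ by
  \eqref{eq:decay}. Then
  \begin{equation} \label{eq:mgf}
    \E e^{\ip{t}{\xi} - \|t\|^2/(2n)} = \E e^{\ip{t}{\zeta}} = 1 + \frac{\hat h(t)}{n},
  \end{equation}
  and hence $\E e_t(T_n) = (1 + \hat h(t)/n)^n$. The part of this
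  series of degree $l \ge 3$ is
  \[ P_l(t) = \frac{\ip{\E H_l(T_n)}{t^{\otimes l}}}{l!}
     = \hat h_l(t) + \sum_{k \ge 2} \binom{n}{k} \frac{1}{n^k}
       \sum_{l_1 + \cdots + l_k = l} \hat h_{l_1}(t) \cdots \hat h_{l_k}(t), \]
  where each $l_r \ge 3$. By the definition of $B_l$, we have $\E
  u_l(T_n) = \int_0^\infty n \E P_l(\zeta_s) \, ds$. The term $\hat
  h_l$ contributes exactly $I_l$.

  In a product with $k \ge 2$ factors we have $l \ge 6$. Using
  $\|A_m\|_\op \le m!$ for all factors after the second gives
  \[ |\hat h_{l_1}(\zeta_s) \cdots \hat h_{l_k}(\zeta_s)|
     \le \frac{\|A_{l_1} \zeta_s\| \, \|A_{l_2} \zeta_s\|}{l_1! \, l_2!} \, \|\zeta_s\|^{l-2}. \]
  By Cauchy--Schwarz, \eqref{eq:moments}, \eqref{eq:a} and
  \eqref{eq:norms}, such a product contributes at most
  \[ 6\, \omega_{l_1} \omega_{l_2} \epsilon_{l-2}^{l-2} \le 6 l J (C\epsilon\lambda)^{l-2}. \]
  There are at most $2^l$ products of degree $l$, and $\binom{n}{k}
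  n^{-k} \le 1$. Their total contribution over $6 \le l \le L$ is
  therefore at most $C (\epsilon\lambda)^4 J$. Together with
  \eqref{eq:tail}, this proves \eqref{eq:mean}.

  Now put $R = T_n - G$. Since $\E u(G) = 0$, Taylor's formula gives
  \[ \big| \E u(T_n) - \E \ip{\nabla u(G)}{R} \big|
     \le \int_0^1 \E \, N(G + \alpha R) \|R\|_\Sigma^2 \, d\alpha. \]
  The event $N \le \delta$ contributes at most $\eta W(n)^2$. The
  $L^4$ norm of $\|R\|_\Sigma$ is at most $Cn$. So by
  \eqref{eq:exceptional} and Cauchy--Schwarz, the event $N > \delta$
  contributes at most $C n^{2 - 5\tau} \le \eta J$. Combining this
  with \eqref{eq:mean} proves the lemma.
\end{proof}

\section{Proof of Lemma \ref{lem:increment}} \label{sec:lemma-proof}

We split $G$ into a large part, which determines the matrix, and a
small part, which provides smoothing. Let $G_1, G_2$ be standard
Gaussians, independent of each other and of $\xi$, and put
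\[ \theta^2 = 1 - \frac{\eta}{L}, \qquad
   G = \theta G_1 + \sqrt{1 - \theta^2}\, G_2, \qquad
   \nu = \rho \sqrt{1 - \theta^2}. \]
Define
\[ Q_l = \frac{2}{l-1} D \nabla^2 u_l, \qquad
   M = -\sum_{l=3}^L (\rho\theta)^{2-l} Q_l(G_1), \qquad
   \tilde M = M \mathbf{1}_{\{N(G_1) \le \delta\}}. \]
By \eqref{eq:L}, $(\rho\theta)^{-2L} \le 1 + C\eta$. It follows that
$\|\Sigma^{1/2} M\|_\op \le N(G_1)$, and hence
\[ \|\tilde M\|_\op \le \|\Sigma^{1/2} \tilde M\|_\op \le \delta \le 1. \]
By orthogonality and \eqref{eq:norms},
\[ \E \|\tilde M \xi\|_\Sigma^2 \le \frac1n \E \|\Sigma^{1/2} M\|^2
   \le \frac{1 + C\eta}{n} \sum_{l=3}^L \frac{4 I_l}{l-1} \le (2 + C\eta) \frac{J}{n}. \]
This is \eqref{eq:cost}, and it remains to prove \eqref{eq:defect}.

\subsection{Computing the linear terms}

If $y$ is a function of $(G_1, \xi)$, the Cameron--Martin formula in
the variable $G_2$ gives
\begin{equation} \label{eq:cm}
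  \E [f(\rho G + y) \mid G_1, \xi] = \E [f(\rho G) \, e_{y/\nu}(G_2) \mid G_1, \xi].
\end{equation}
The density of $\rho G$ with respect to $\gamma$ is at most
$\rho^{-d}$, so
\begin{equation} \label{eq:rho}
  \E \|f(\rho G)\|^2 \le 2 \|f\|_2^2.
\end{equation}
Differentiating along the segment from $\rho G + \xi$ to $G^+$ and
applying \eqref{eq:cm}, we obtain
\begin{equation} \label{eq:split}
  \E \varphi(G^+) = \E \varphi(\rho G + \xi) + \E \ip{\nabla \varphi(\rho G + \xi)}{M \xi} + E_1 + E_2,
\end{equation}
where
\begin{align*}
  E_1 &= \int_0^1 \E \Big[ \ip{\nabla \varphi(\rho G)}{\tilde M \xi}
         \big( e_{(\xi + \alpha \tilde M \xi)/\nu}(G_2) - e_{\xi/\nu}(G_2) \big) \Big] d\alpha, \\
  E_2 &= \E \Big[ \ip{\nabla \varphi(\rho G)}{(\tilde M - M) \xi} \, e_{\xi/\nu}(G_2) \Big].
\end{align*}
The first two terms in \eqref{eq:split} can be computed exactly.

\begin{lemma} \label{lem:linear}
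  Let $Q = \sum_{l=3}^L Q_l$. There is a vector field $F \in
  L^2(\gamma)$ with transform
  \[ \hat F = \hat Q \, \nabla \hat h + \frac2n \, \hat h \, D \nabla \hat u, \]
  and
  \begin{align}
    \E \varphi(\rho G + \xi) - \E \varphi(G)
      &= \frac1n \sum_{l \ge 3} \E \ip{D \nabla u_l(G)}{\nabla \varphi(G)}, \label{eq:lin1} \\
    \E \ip{\nabla \varphi(\rho G + \xi)}{M\xi}
      &= -\frac1n \E \ip{2 D \nabla u(G) + F(G)}{\nabla \varphi(G)}. \label{eq:lin2}
  \end{align}
\end{lemma}

\begin{proof}
  By \eqref{eq:cm} and \eqref{eq:rho}, the linear maps $f \mapsto \E
  f(\rho G + \xi)$ and $f \mapsto \E f(\rho G + \xi) M \xi$ are
  bounded on $L^2(\gamma)$. Each is therefore given by integration
  against an element of $L^2(\gamma)$. We identify these elements by
  taking $f = e_t$ and using
  \[ e_t(\rho G + \xi) = e_{\rho t}(G) \, e^{\ip{t}{\xi} - \|t\|^2/(2n)}. \]
  By \eqref{eq:mgf}, the first element is $1 + h/n$. So
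  \eqref{eq:lin1} follows from \eqref{eq:ibp}.

  For the second, note that $\E[e_{\rho t}(G) \mid G_1] = e_{\rho
    \theta t}(G_1)$ and that $Q_l$ has pure degree $l - 2$. Hence $\E
  e_{\rho t}(G) M = -\hat Q(t)$. Differentiating \eqref{eq:mgf} gives
  \[ \E \, \xi e^{\ip{t}{\xi} - \|t\|^2/(2n)}
     = \frac1n \Big( t + \nabla \hat h(t) + \frac{t \, \hat h(t)}{n} \Big). \]
  Finally, $\hat Q(t) t = 2 D \nabla \hat u(t)$ by Euler's identity
  for homogeneous polynomials. So the second element has transform
  $-\frac1n (2 D \nabla \hat u + \hat F)$. Applying this to each
  coordinate of $\nabla \varphi$ gives \eqref{eq:lin2}.
\end{proof}

\subsection{Estimates of the error terms}

\begin{lemma} \label{lem:F}
  We have $\|\Sigma^{1/2} F\|_2 \le \eta \sqrt J$.
\end{lemma}

\begin{proof}
  Expand $\Sigma^{1/2} F$ as the sum, over $3 \le l \le L$ and $m \ge
  3$, of
  \[ \frac{2}{l-1} (D^{1/2} \nabla^2 u_l) \diamond \nabla h_m
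     + \frac2n \, h_m \diamond (D^{1/2} \nabla u_l). \]
  Let $q = \max(l, m)$. In each product, we bound the factor with the
  smaller index in terms of $J$. The other factor decays geometrically
  in $q$, which absorbs the factor $2^q$ from \eqref{eq:wick}.

  For the first product, let $K = D^{1/2} \nabla^2 u_l(G_1)$ and
  $\Gamma = \E \nabla h_m(G) \nabla h_m(G)^{\mathsf T}$. By
  \eqref{eq:decay} and \eqref{eq:norms},
  \[ \|\Gamma\|_\op = \frac{\|A_m\|_\op^2}{(m-1)!} \le m (C\epsilon)^{2(m-2)},
     \qquad \tr \Gamma = m \omega_m^2 \le m^2 J. \]
  We also have
  \[ \E \|K \nabla h_m(G_2)\|^2
     \le \min \big( \|\Gamma\|_\op \, \E \|K\|^2, \; \tr \Gamma \cdot \E \|K\|_\op^2 \big). \]
  If $m \ge l$, use the first bound, with $\E \|K\|^2 \le lJ$. If $m <
  l$, use the second bound, with \eqref{eq:hessian}. In both cases,
  \eqref{eq:wick} shows that the first product has norm at most
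  $\lambda (C \epsilon \lambda^{3/2})^{q-2} \sqrt J$.

  By \eqref{eq:wick}, the second product has norm at most $\frac2n 2^q
  \omega_m \sqrt{I_l}$. If $m \ge l$, bound $\omega_m$ by
  \eqref{eq:decay} and use $I_l \le J$. If $m < l$, bound $I_l$ by
  \eqref{eq:decay} and use $\omega_m^2 \le mJ$. Either way, the norm
  is at most $(C\epsilon)^{q-2} \sqrt J$.

  There are at most $2q$ pairs $(l, m)$ for each $q \ge 3$. So the
  series converges absolutely in $L^2(\gamma)$, and its norm is at
  most $C \epsilon \lambda^{5/2} \sqrt J \le \eta \sqrt J$.
\end{proof}

\begin{lemma} \label{lem:E}
  With $\Phi = \|D^{1/2} \nabla \varphi\|_2$, we have $|E_1| + |E_2|
  \le C \eta \sqrt J \, \Phi / n$.
\end{lemma}

\begin{proof}
  We have $\nu^2 \ge \eta/(8\tau\lambda)$ and $\epsilon \lambda^3 =
  \eta^{3/2}$. Therefore
  \begin{equation} \label{eq:nu}
    e^{4\epsilon^2/\nu^2} \le e^{\tau/8}, \qquad
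    \frac{\delta}{\nu} \le C \eta \sqrt\tau \, e^{-\tau/4}.
  \end{equation}
  The coordinates of $\sqrt n\, \xi$ are orthonormal, so Bessel's
  inequality gives
  \begin{equation} \label{eq:bessel}
    \|\E \, \xi f(\xi)\|^2 \le \frac1n \E f(\xi)^2
  \end{equation}
  for scalar $f$. The derivative of $y \mapsto e_y$ in a unit
  direction has squared $L^2(\gamma)$ norm at most $(1 + \|y\|^2)
  e^{\|y\|^2}$. Hence
  \[ \|e_y - e_z\|_2 \le \|y - z\| \, e^{\max(\|y\|, \|z\|)^2}. \]

  In $E_1$, both shifts have norm at most $2\epsilon/\nu$. We first
  integrate over $\xi$ with $G_1$ and $G_2$ fixed, using
  \eqref{eq:bessel} and $\|\Sigma^{1/2} \tilde M\|_\op \le \delta$. We
  then apply Cauchy--Schwarz and \eqref{eq:rho}. This gives
  \[ |E_1| \le \sqrt2\, \Phi \cdot \frac{\delta}{\sqrt n} \cdot
     \frac{\|\tilde M \xi\|_2}{\nu} \, e^{4\epsilon^2/\nu^2}
     \le \frac{C \eta \sqrt J \, \Phi}{n} \sqrt\tau \, e^{-\tau/8}, \]
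  where the last step uses \eqref{eq:cost} and \eqref{eq:nu}. The
  factor $\sqrt\tau \, e^{-\tau/8}$ is bounded.

  We treat $E_2$ in the same way, using $\|e_y\|_2 = e^{\|y\|^2/2}$
  and \eqref{eq:exceptional} with $U = G_1$:
  \[ |E_2| \le \sqrt2\, \Phi \cdot \frac{n^{-5\tau}}{\sqrt n} \, e^{\epsilon^2/(2\nu^2)}
     \le \Phi \, n^{-4\tau} \le \frac{\eta \sqrt J \, \Phi}{n}. \qedhere \]
\end{proof}

\subsection{Completing the proof}

\begin{proof}[Proof of Lemma \ref{lem:increment}]
  We have already shown \eqref{eq:cost}. Substituting Lemma
  \ref{lem:linear} into \eqref{eq:split}, we find that the quantity
  inside the absolute value in \eqref{eq:defect} equals
  \[ \frac1n \E \Big\langle \sum_{l > L} D \nabla u_l(G) - F(G), \; \nabla \varphi(G) \Big\rangle
     + E_1 + E_2. \]
  By \eqref{eq:tail} and Lemma \ref{lem:F}, the first term is at most
  $2 \eta \sqrt J \, \Phi/n$ in absolute value. Lemma \ref{lem:E}
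  bounds the other two.
\end{proof}

\section{Appendix}

\subsection{Proof of Corollary \ref{cor:unbounded}}

\begin{proof}
  Here constants may depend on the law of $X_1$. Choose $a < \frac12$
  so that $\alpha = a(p-2)/2$ exceeds $l/2$. For large $n$, let
  \[ X' = X_1 \mathbf{1}_{\{\|X_1\| \le n^a\}}, \qquad
     X'' = \Sigma^{1/2} \Cov(X')^{-1/2} (X' - \E X'). \]
  Then $X''$ has mean zero and covariance $\Sigma$, and $\|X''\| \le C
  n^a$. We have $\|X_1 - X'\|_2 \le C n^{-\alpha}$. The same bound
  then holds for $\E X'$, for $\Cov(X') - \Sigma$, and for $\|X_1 -
  X''\|_2$. Let $W''(m)$ be the analogue of $W(m)$ for sums of copies
  of $X''$. By the triangle inequality,
  \[ |W(m) - W''(m)| \le C n^{-\alpha} \qquad \text{for all } m. \]

  Theorems \ref{thm:main} and \ref{thm:lower} apply to $X''$, with
  $\eta_n = o(1)$. As $n \to \infty$, the tensor $\E H_l(\Sigma^{-1/2}
  X'')$ tends to $\E H_l(\Sigma^{-1/2} X_1)$, which is nonzero by the
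  choice of $l$. Hence
  \[ c n^{1 - l/2} \le W''(n) \le \Big( 1 - \frac{1 - o(1)}{2n} \Big) W''(n-1). \]
  Since $\alpha > l/2$, it follows that $W(m) = (1 + o(1/n)) W''(m)$
  for $m = n-1$ and $m = n$. This proves the first assertion. The
  second follows because a Gaussian law is determined by its moments.
\end{proof}

\subsection{Proof of Lemma \ref{lem:J}} \label{subsec:J-proof}

\begin{proof}
  Order the coordinates so that $\sigma_1^2 = \kappa$. The first
  coordinate of $Y_1$ is then bounded by $r = \beta/\sqrt\kappa \ge
  1$. Let $k = \lceil 6r^2 \rceil$ and $f(x) = x_1^{2k}$. Then
  \[ \E f(G) = (2k-1)!! \ge (k/e)^k \ge 2 r^{2k} \ge 2 \E f(Y_1), \]
  and
  \[ \|f\|_2 \le (4k)^k \le (4e)^k \, \E f(G). \]
  Expand $f$ in Hermite polynomials. By Cauchy--Schwarz and
  \eqref{eq:norms},
  \[ \tfrac12 \E f(G) \le |\E f(Y_1) - \E f(G)|
     = \Big| \sum_{l=3}^{2k} n^{l/2 - 1} \E f(G) h_l(G) \Big|
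     \le n^k \|f\|_2 \sqrt{2kJ}. \]
  Therefore $J \ge n^{-Ck}$, and $k \le 7\beta^2/\kappa$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABBN04} S. Artstein, K. Ball, F. Barthe and A. Naor. Solution
  of Shannon's problem on the monotonicity of entropy.
  \emph{J. Amer. Math. Soc.} 17 (2004).

\bibitem{B20} T. Bonis. Stein's method for normal approximation in
  Wasserstein distances with application to the multivariate central
  limit theorem. \emph{Probab. Theory Related Fields} 178 (2020).

\bibitem{B24} T. Bonis. Improved rates of convergence for the
  multivariate central limit theorem in Wasserstein distance.
  arXiv:2305.14248.

\bibitem{B91} Y. Brenier. Polar factorization and monotone
  rearrangement of vector-valued functions. \emph{Comm. Pure
    Appl. Math.} 44 (1991).

\bibitem{CFP19} T. Courtade, M. Fathi and A. Pananjady. Existence of
  Stein kernels under a spectral gap, and discrepancy bounds.
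  \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 55 (2019).

\bibitem{D14} A. Davie. KMT theory applied to approximations of
  SDE. In \emph{Stochastic Analysis and Applications 2014}, Springer,
  2014.

\bibitem{EMZ20} R. Eldan, D. Mikulincer and A. Zhai. The CLT in high
  dimensions: quantitative bounds via martingale embedding.
  \emph{Ann. Probab.} 48 (2020).

\bibitem{FSWW26} X. Fang, Z.-Y. Su, J. Wang and X. Wang. Sharp
  fourth-moment Wasserstein CLT bounds. arXiv:2610.35354.

\bibitem{F16} G. Flint. Wasserstein approximations of the L\'evy area
  random walk via polynomial perturbations of Gaussian distributions.
  arXiv:1605.08996.

\bibitem{J97} S. Janson. \emph{Gaussian Hilbert Spaces}. Cambridge
  University Press, 1997.

\bibitem{JS05} O. Johnson and R. Samworth. Central limit theorem and
  convergence to stable laws in Mallows distance. \emph{Bernoulli} 11
  (2005).

\bibitem{OV00} F. Otto and C. Villani. Generalization of an inequality
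  by Talagrand and links with the logarithmic Sobolev inequality.
  \emph{J. Funct. Anal.} 173 (2000).

\bibitem{R11} E. Rio. Asymptotic constants for minimal distance in the
  central limit theorem. \emph{Electron. Commun. Probab.} 16 (2011).

\bibitem{SST09} W. Schachermayer, U. Schmock and J. Teichmann.
  Non-monotone convergence in the quadratic Wasserstein distance.
  \emph{S\'eminaire de Probabilit\'es XLII} (2009). arXiv:0704.0876.

\bibitem{T73} H. Tanaka. An inequality for a functional of probability
  distributions and its application to Kac's one-dimensional model of
  a Maxwellian gas. \emph{Z. Wahrsch. Verw. Gebiete} 27 (1973).

\bibitem{VV10} G. Valiant and P. Valiant. A CLT and tight lower bounds
  for estimating entropy. \emph{Electronic Colloquium on Computational
    Complexity} (2010).

\bibitem{V03} C. Villani. \emph{Topics in Optimal Transportation}.
  American Mathematical Society, 2003.

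\bibitem{Z18} A. Zhai. A high-dimensional CLT in $\W_2$ distance with
  near optimal convergence rate. \emph{Probab. Theory Related Fields}
  170 (2018). arXiv:1602.05565.

\end{thebibliography}

\end{document}
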